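\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Trapped orbits and minimal Hofer geodesics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lalonde, a quasi-autonomous Hamiltonian path minimises Hofer's
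length when its fixed maximum and minimum are essential in the Floer complex.
We prove that on a closed surface they need only be essential modulo trapped
orbits. These are orbits that turn inside an annulus which is small compared
with the disc it surrounds, and the constant that defines ``small'' is optimal.
On every closed surface we obtain Floer-generic minimal paths whose unique,
non-degenerate maximum is not essential. Thus neither Lalonde's condition nor
its later spectral form is necessary. The proof rests on a surgery that changes
the area of the fibre of a symplectic fibration over the disc.
\end{abstract}

\section{Introduction}

This paper gives a new sufficient condition for a path of area-preserving maps
to be as short as possible in Hofer's metric. A Hamiltonian $H$ on a closed
symplectic manifold is \emph{quasi-autonomous} if all the functions $H_t$ share
a global maximum $P$ and a global minimum $Q$. The point $P$ is
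\emph{essential} if some Floer homology class cannot be represented without it.
Lalonde \cite[Theorem~3.1]{L} showed, for weakly monotone manifolds, that
essentiality of both extrema makes the path minimal in its homotopy class. Oh
\cite[Theorem~III]{Oh} obtained this on all closed manifolds, with the
hypothesis that the spectral invariant of the fundamental class equals the
action of $P$, and likewise for $Q$. As far as we know, this is still the most
general criterion available. Dynamical conditions for minimality are given in
\cite{LM,MSl,KL,Oh,U}.

In dimension two the hypothesis can be weakened. Consider a periodic orbit that
turns clockwise in the annulus between two discs $U_-\subset U_+$. Let $d_\pm$
be the depth of $H$ below its maximum along $\partial U_\pm$. We call the orbit
\emph{trapped} if
\[
\area(U_+)+d_++d_-<2\area(U_-).
\]
Nothing is assumed about $H$ inside the annulus. Our main result,
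Theorem~\ref{thm:main}, says that cycles containing a trapped orbit may be
ignored when one tests whether $P$ is essential. A thin deep moat around $P$
destroys essentiality, as in Seyfaddini's spectral killers \cite{Sey}, but the
clockwise orbits that it creates can be trapped. The following special case of
Corollary~\ref{cor:dyn} illustrates the result.

\medskip
\noindent\textbf{Example.} On a closed surface of positive genus, let $H=h(I)$
be supported in a disc, where $I$ is the area enclosed by the circles around
its centre. Assume that
\begin{enumerate}
\item[(1)] $0\le h\le h(0)$, and
\item[(2)] every $\tau$ with $h(\tau)+\tau<h(0)$ lies in an interval $(a,b)$
such that
\[
b+\bigl(h(0)-h(b)\bigr)+\bigl(h(0)-h(a)\bigr)<2a .
\]
\end{enumerate}
Then no path with the same endpoints is shorter than $\phi_H^{t\in[0,1]}$.
\medskip

We follow Lalonde--McDuff \cite{LM}, Polterovich \cite{P} and Lalonde
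\cite[\S3.2]{L} in turning a shorter path into a fibration over the disc, and a
Floer cycle into sections of that fibration. The new step is an obstruction to
the existence of such sections (Theorem~\ref{thm:ineq}). Its proof uses Gromov's
rulings \cite{G}, a wall of holomorphic discs as in the camel theorem
\cite{MT}, and Sikorav's commutator trick \cite{Si,BIP}. The comparison of an
annulus with the disc it surrounds also governs the Lagrangian links of
Mak--Smith \cite{MS}. Their spectral invariants \cite{PS,CHMSS} detect minimal
paths that ordinary spectral invariants miss. Those invariants average $H$ over
the components of a link, and the resulting paths have their extrema along whole
links. Here the maximum may be a single non-degenerate point.

The last section measures the gain. It shows that the converse of Lalonde's
theorem fails on every closed surface, that an autonomous flow can stay minimal
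arbitrarily longer than it stays essential, and that the constant $2$ cannot be
increased.

\section{An area inequality for fibrations over the disc}\label{se:fib}

\subsection{Definition of the objects}

Throughout, $(M,\om)$ is a closed connected surface, $S^1=\R/\Z$, and
$\iota_{X_H}\om=-dH$. Let $D$ be a closed oriented disc with collar coordinates
$(r,t)\in(-r_0,0]\times S^1$.

\begin{definition}
A \emph{filling} of a function $G\in C^\infty(S^1\times M)$ is a symplectic form
$\Om=\om+d\eta$ on $M\times D$ that induces the product orientation, is positive
on the fibres $M\times\{p\}$, and has $\eta=(r+G_t)\,dt$ near the boundary. A map
$u\colon D\to M$ is identified with its graph and called a \emph{section}. It is
\emph{symplectic} if $\Om$ pulls back to a positive area form on $D$.
\end{definition}

By Stokes' theorem, the $\Om$-area of a section is
\begin{equation}\label{eq:area}
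\area(u)=\int_Du^*\om+\int_0^1G_t(u(0,t))\,dt .
\end{equation}
Adding to $G$ a function of $t$ with mean zero does not change its fillings.

Suppose that, in place of the condition on $\eta$, we only know that
$\Om=\om+d((r+G_t)dt)$ near the boundary. Then $\Om-\om$ is exact. Since
$H^1(M\times S^1)$ is spanned by $H^1(M)$ and $dt$, the form $\Om$ is a filling
of $G+e$ for some constant $e$. By Stokes' theorem, $e=0$ as soon as
\eqref{eq:area} holds for one section, or as soon as
\begin{equation}\label{eq:vol}
\tfrac12\int_{M\times D}\Om^2=\int_0^1\!\!\int_MG_t\,\om\,dt .
\end{equation}

On the collar, $\Om$ pulls back under a section $u$ to
\begin{equation}\label{eq:density}
\bigl(1+\om(\partial_ru,\partial_tu)+dG_t(\partial_ru)\bigr)\,dr\wedge dt .
\end{equation}
Hence, if $u$ is symplectic and $0\le\rho'\le1$, then $u(\rho(r),t)$ is
symplectic too. We call this operation \emph{slowing down} $u$.

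\begin{lemma}\label{le:raise}
Let $w$ be a symplectic section of a filling of $G$. Let $G'\ge G$, with equality
near the graph of $w|_{\partial D}$. Then $G'$ has a filling for which $w$ is
symplectic.
\end{lemma}

\begin{proof}
Add $d\bigl(\chi(r)(G'-G)\,dt\bigr)$ to $\Om$, where $\chi$ increases from $0$ to
$1$ in a thin collar and equals $1$ near $r=0$. This multiplies $\Om^2$ by
$1+\chi'(G'-G)\ge1$. It changes nothing on the fibres or near $w$.
\end{proof}

For the rest of this section the fibre is the sphere $S^2(R)$ of area $R$, with
$\om=dI\wedge d\theta$ and $(I,\theta)\in[0,R]\times S^1$. Put
$C_\tau=\{I=\tau\}$. Let $J_0$ be the standard complex structure, for which each
$C_\tau$ is the fixed set of an antiholomorphic involution. We write $\deg_0u$
and $\deg_\infty u$ for the degrees of a section over the poles $I=0$ and $I=R$,
whenever its boundary avoids the pole in question.

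If $u$ and $u'$ have boundaries in $\{I<\tau\}$ and $\{I>\tau\}$ respectively,
their intersection number is
\begin{equation}\label{eq:int}
u\cdot u'=\deg_\infty u+\deg_0u' .
\end{equation}
To see this, contract the two boundaries to the poles. The sections become
disjoint constant sections plus $\deg_\infty u$ and $\deg_0u'$ fibres.

\subsection{Holomorphic sections}

An almost complex structure $J$ on a filling is \emph{adapted} if it is tamed by
$\Om$, the projection to $D$ is holomorphic for some complex structure $j$, and
near the boundary $J=J_0\times j$ with $j\partial_r=\lambda\partial_t$ for a
constant $\lambda>0$.

\begin{lemma}\label{le:hol}
After a $C^0$-small change in a thin collar, any symplectic section $w$ is
holomorphic for some adapted $J$.
\end{lemma}

\begin{proof}
\emph{Near the boundary.} The product structure is compatible with
$\om+dr\wedge dt$. In the associated metric, $dG\wedge dt$ has norm
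$O(\sqrt\lambda)$, so $\Om$ tames this structure for small $\lambda$. Slow $w$
down until it is independent of $r$ near $r=0$. By a $C^1$-small perturbation,
make it equal there to a real analytic loop $x(t)$. The holomorphic section
$x(t-i\lambda r)$ tends to $w$ in $C^1$ on this collar as $\lambda\to0$. A
cut-off therefore gives a symplectic section that is holomorphic near the
boundary. Extend $j$ over $D$.

\emph{In the interior.} Let $V$ be the vertical tangent bundle. Identify its
$\Om$-orthogonal $V^\perp$ with $TD$. A structure covering $j$ has the form
$J(v+h)=J_Vv+Eh+jh$, where $E\colon V^\perp\to V$ is antilinear. It is tamed if
$J_V$ is positively oriented and $|E|<2$, for the metrics defined by $\Om$,
$J_V$ and $j$.

The tangent plane to $w$ is the graph of a map $A\colon V^\perp\to V$, and
$\det A>-1$ because $w$ is symplectic. This plane is $J$-invariant exactly when
$E=Aj-J_VA$. In that case $|E|^2=\|A\|^2-2\det A$, where $\|A\|$ is the
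Hilbert--Schmidt norm. The infimum of $\|A\|^2$ over all $J_V$ is $2|\det A|$, so
at each point of $w$ some $J_V$ gives $|E|<2$. This condition is open. It is
preserved if we take a convex combination of metrics on $V$ and rescale it to
have area form $\Om$, because the rescaling factor is at most $1$. A partition of
unity now gives $J_V$ and $E$ along $w$. Extend $J_V$ to the whole space, and then
extend $E$, which is subject to a convex condition.
\end{proof}

We use the following theorem of Gromov \cite{G}; see also \cite{Mc},
\cite{HLS} and \cite[\S9.4]{McS}.

\begin{quote}
\textbf{(G)} Let $J$ be a tame almost complex structure on a closed connected
symplectic $4$-manifold $X$. Let $A,B$ be embedded $J$-spheres that generate
$H_2(X;\Z)$, with $A\cdot A=B\cdot B=0$ and $A\cdot B=1$. Then the $J$-spheres
homologous to $A$ are the fibres of a smooth fibration $X\to S^2$.
\end{quote}

No genericity is needed. Positivity of intersections with $A$ and $B$ excludes
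bubbling, and the spheres are automatically regular.

\begin{lemma}\label{le:discs}
Let $J$ be adapted and $0<\tau<R$. There is a holomorphic section $u$ with
boundary on $C_\tau$ such that one of the following holds:
\begin{enumerate}
\item[(1)] $\deg_0u+\deg_\infty u<0$;
\item[(2)] $\deg_0u+\deg_\infty u=0$, and $u$ belongs to a smooth family
$u_\vt$, $\vt\in S^1$, of holomorphic sections with boundary on $C_\tau$ such
that $\vt\mapsto u_\vt(p)$ is an embedding for every $p\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We double the fibration. Let $\widehat D$ be the double of $D$, with reflection
$p\mapsto\bar p$. Let $\sigma$ be the antiholomorphic involution fixing $C_\tau$,
and put $\hat\sigma(z,p)=(\sigma z,\bar p)$. Extend $J$ to
$S^2\times\widehat D$ so that $\hat\sigma$ is antiholomorphic. The extension is
smooth because $J$ is a product near the boundary. It is tamed by a product form
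with sufficiently large base.

The class $A=[\mathrm{pt}\times\widehat D]$ has non-zero Gromov--Witten
invariant, so it contains a stable $J$-curve. The projection is holomorphic, so
this curve consists of a section $\hat u$ together with fibre components. Thus
$[\hat u]=A-k[\text{fibre}]$ with $k\ge0$.

If $k>0$, then $\hat u$ and $\hat\sigma(\hat u)$ have intersection number
$-2k<0$, so they coincide. If $k=0$, then by (G) the holomorphic sections in the
class $A$ fibre the total space. They are permuted by $\hat\sigma$. Hence those
through the circle $C_\tau\times\{p_0\}$, for a point $p_0\in\partial D$, are
$\hat\sigma$-invariant.

An invariant section restricts over $D$ to a section $u$ with boundary on
$C_\tau$. Its degree $-k$, as a map $\widehat D\to S^2$, equals
$\deg_0u+\deg_\infty u$. This gives (1) or (2).
\end{proof}

Suppose that the restriction of $G$ to $C_\tau$ depends on $t$ only and has mean
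$y$. By \eqref{eq:area}, the section given by Lemma~\ref{le:discs} satisfies
\begin{equation}\label{eq:pos}
0<\area(u)=y+\tau\deg_0u+(R-\tau)\deg_\infty u\ \le\ y+(R-2\tau)\deg_\infty u .
\end{equation}

\subsection{Changing the fibre}

The next lemma is Sikorav's trick \cite{Si}, in the algebraic form used in
\cite{BIP}. We need its one-sided version, where the constant is $1$.

\begin{lemma}\label{le:sik}
Let $\psi$ be an area-preserving diffeomorphism of $\R^2$ supported in a closed
disc of area $y$, and let $y'>y$. Then $\psi$ is the time-one map of a compactly
supported $F\in C^\infty(S^1\times\R^2)$ with $F>-y'$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $y+3\eps<y'$. After a conjugation, $\psi$ is supported in the
rectangle $(0,1)\times(0,y+\eps)$. By the theorems of Smale and Moser, it is
generated by a Hamiltonian supported there. Write $\psi=f_0f_1\cdots f_n$, where
each $f_i$ is generated by such a Hamiltonian of absolute value less than $\eps$.

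Let $h$ be the time-one map of a compactly supported function, of oscillation
less than $y+2\eps$, that equals minus the second coordinate on
$[0,n+1]\times[0,y+\eps]$. The first $n$ powers of $h$ translate the rectangle to
disjoint copies of itself. Set
\[
g=\prod_{i=0}^{n}h^if_ih^{-i},\qquad
q=\prod_{i=0}^{n-1}h^i(f_{i+1}\cdots f_n)h^{-i}.
\]
Checking on each copy, we find $\psi=g\,q\,(hqh^{-1})^{-1}=g\,(qhq^{-1})\,h^{-1}$.

Concatenate the three corresponding paths. The first contributes less than
$\eps$ to $\int_0^1(-\min F_t)\,dt$. The other two together contribute the
oscillation of the function generating $h$. So this integral is less than $y'$.
Choose a smooth positive function $\mu(t)>-\min F_t$ with integral less than
$y'$, and reparametrise $S^1$ so that $\mu\,dt$ becomes a constant multiple of
$dt$. Then $F>-y'$ everywhere.
\end{proof}

\begin{prop}\label{prop:surgery}
Let $\Om$ be a filling of $G$ with fibre $S^2(R)$, and let $0<b'<b<R$. Assume
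that near $C_b$ the function $G$ depends on $t$ only and has mean $y>0$, and that
$R\ge2b+y$. Let $w$ be a symplectic section with boundary in $\{I<b'\}$ and
$\deg_\infty w=0$.

Then for every $R'>b+y$ there is a function $G'$ on $S^1\times S^2(R')$, equal to
$G$ on $\{I\le b'\}$, and a filling of $G'$ with a symplectic section $w'$ such
that $\deg_\infty w'=0$. The boundary loop of $w'$ can be taken arbitrarily
$C^0$-close to that of $w$.
\end{prop}

\begin{proof}
After adding a function of $t$ with mean zero, we may assume that $G=y$ near
$C_b$.

(A) \emph{A wall of discs.} Make $w$ holomorphic by Lemma~\ref{le:hol}. Let $u$
be given by Lemma~\ref{le:discs} for $\tau=b$. By \eqref{eq:int} and positivity
of intersections, $\deg_0u=w\cdot u\ge0$. Hence $\deg_\infty u\le0$. Since
$R-2b\ge y$, inequality \eqref{eq:pos} excludes $\deg_\infty u<0$. So both
degrees vanish and we are in case (2). We obtain a family $u_\vt$ of sections of
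area $y$. They are disjoint from $w$, because $w\cdot u_\vt=0$.

(B) \emph{Extending the wall.} Attach the end $\{r\ge0\}$ to $D$ to obtain a
plane $\Pi$. Extend $\Om$ over $S^2(R)\times\Pi$ as $\om+ds\wedge dt$, where
$s=r+G_t$. Fix $b''\in(b',b)$. Choose $\eps>0$ so small that $b+y+2\eps<R'$, and
that for $-\eps\le r\le0$ all points $u_\vt(r,t)$ lie in a neighbourhood of $C_b$
where $G=y$ and $I>b''$.

Slow the $u_\vt$ down by a function $\rho$ with $\rho(r)=r$ for $r\le-\eps$ and
$\rho(r)=0$ for $r\ge\eps$. This extends them to symplectic sections over $\Pi$.
For $r\ge\eps$ they are given by $I=b$ and $\theta=\vt+f(\vt,t)$. Here $f$ is a
real-valued function on the torus, because the boundary of $u_\vt$ has winding
number $\deg_0u-\deg_\infty u=0$. Cut $f$ off to zero over
$\eps\le r\le2\eps$. The sections stay symplectic by \eqref{eq:density}, since
they lie in $\{I=b\}$ there. They also remain an embedded family.

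Their union is a hypersurface $Y\cong S^1\times\Pi$ that meets every fibre in a
circle. It is disjoint from $w$ and from $\{I\le b'',\ r\ge-\eps\}$. The kernel
of $\Om|_Y$ is transverse to the planes $\{\vt\}\times\Pi$, and is spanned by
$\partial_\vt$ for $r\ge2\eps$. It therefore defines an area-preserving monodromy
$\psi$ of $\{0\}\times\Pi\cong\R^2$, supported in a disc of area $y+2\eps$. By
Lemma~\ref{le:sik}, $\psi$ is generated by a compactly supported Hamiltonian
$F_\vt$ with $b-F<R'$.

(C) \emph{Replacing the outside of the wall.} Choose $N>\max G$ so large that
$F$ is supported in $\{s<N\}$. Remove $\{s>N\}$ and collapse the $t$-circles in
$\{s=N\}$. This gives a closed symplectic manifold in which $Y$ becomes
$S^1\times\Sigma$, where $\Sigma=\{0\}\times\Sigma$ is a symplectic sphere of
area $N$. Let $X_0$ be the side of $Y$ that contains $w$. Put
\[
Z=\{(I,\vt,p)\in\R\times S^1\times\Sigma:\ b-F_\vt(p)\le I\le R'\},
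\]
with the form $dI\wedge d\vt+\Om|_\Sigma$ and with the $\vt$-circles in
$\{I=R'\}$ collapsed.

The monodromy of $\partial Z$ is also $\psi$. Following characteristics, we get a
diffeomorphism $Y\to\partial Z$ that preserves the restricted $2$-forms and is
the identity near $s=N$. Near $s=N$, the manifolds $X_0$ and $Z$ are the parts
$\{I\le b\}$ and $\{I\ge b\}$ of the product of $S^2(R')$ with a small disc. By
the relative neighbourhood theorem for hypersurfaces, they glue to a closed
symplectic manifold $X'=X_0\cup Z$ that contains this product.

The manifold $X'$ is a union of two disc bundles over $S^2$ along
$S^1\times S^2$. So it is simply connected with Euler characteristic $4$, and
$H_2(X';\Z)\cong\Z^2$.

(D) \emph{The new fibration.} Take $N'\in(\max G,N)$ close to $N$. Choose $G'$ on
$S^1\times S^2(R')$ such that $G'=G$ on $\{I\le b'\}$, $G\le G'\le N'$ on
$\{I\le b''\}$, and $G'=N'$ near $\{I\ge b''\}$. The region $\{s\ge G'\}$, with
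the form $\om+ds\wedge dt$, embeds in $X'$ together with a neighbourhood. Indeed,
its part over $\{I\le b''\}$ lies in $X_0$, and the rest lies in the product just
described.

Let $W'$ be the closure of the complement of this region. Near $\partial W'$ we
have coordinates $z\in S^2(R')$, $r'=s-G'_t(z)$ and $t$, in which the form is
$\om+d((r'+G'_t)dt)$. The surfaces $w$ and $\Sigma\cap W'$ are disjoint and
symplectic. The second has area $N'$. Near $\partial W'$ it is the constant
section at the point $z_0=(b,0)$.

Apply the first part of the proof of Lemma~\ref{le:hol} to $w$ near
$\partial W'$. Extend the resulting product structure to a tame structure $J'$ on
$X'$ for which $w$ and $\Sigma$ are holomorphic. The spheres
$S^2(R')\times\{(r',t)\}$ near $\partial W'$ are $J'$-holomorphic of square zero,
and they meet $\Sigma$ once. Also $\Sigma\cdot\Sigma=0$, so these two classes
generate $H_2(X';\Z)$. By (G), the spheres near $\partial W'$ are fibres of a
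fibration of $X'$ by $J'$-spheres. The region $W'$ is the preimage of a disc. By
positivity of intersections, $w$ and $\Sigma\cap W'$ meet each fibre in $W'$ once
and transversally, so both are symplectic sections.

The parallel spheres $\{\vt\}\times\Sigma$ give a framing of $\Sigma\cap W'$ that
is constant near the boundary. The group of orientation-preserving
diffeomorphisms of $S^2$ that fix a non-zero tangent vector is contractible. So
the trivialisation near $\partial W'$ extends to $W'\cong S^2(R')\times D$, with
$\Sigma\cap W'$ the constant section $z_0$. This section has area $N'=G'(z_0)$,
so it satisfies \eqref{eq:area}, and $W'$ is a filling of $G'$. Finally, the
section $w'$ obtained from $w$ misses $z_0$ and has boundary in $\{I<b'\}$. Hence
$\deg_\infty w'=0$.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{thm:ineq}
Let $\Om$ be a filling of $G$ with fibre $S^2(R)$. Let $0<a<b$ and $y_\pm>0$
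satisfy
\[
\int_0^1\max_{C_a}G_t\,dt<y_-,\qquad \int_0^1\max_{C_b}G_t\,dt<y_+,\qquad
2b+y_+\le R .
\]
Suppose that there is a symplectic section $w$ with boundary in $\{a<I<b\}$,
$\deg_0w<0$ and $\deg_\infty w=0$. Then $b+y_++y_-\ge2a$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:raise} we may assume that near $C_a$ and $C_b$ the function $G$
depends on $t$ only, with means $y_-$ and $y_+$. Suppose that the inequality
fails, and choose $R'$ with $b+y_+<R'<2a-y_-$. Apply
Proposition~\ref{prop:surgery} with $b'$ close to $b$. The new section $w'$ has
boundary in $\{a<I<b\}$, with the same winding number as $w$. Since
$\deg_\infty w'=0$, we get $\deg_0w'<0$.

Make $w'$ holomorphic by Lemma~\ref{le:hol}. Let $u$ be given by
Lemma~\ref{le:discs} for the new filling and $\tau=a$. By \eqref{eq:int},
$\deg_\infty u+\deg_0w'=u\cdot w'\ge0$, so $\deg_\infty u\ge1$. As $R'<2a$,
inequality \eqref{eq:pos} gives
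\[
0<y_-+(R'-2a)\deg_\infty u\le y_-+R'-2a<0,
\]
a contradiction.
\end{proof}

\section{How essentiality modulo trapped orbits implies minimality}\label{se:min}

Let $H\in C^\infty(S^1\times M)$. Its Hofer length is
$\Ll(H)=\int_0^1(\max H_t-\min H_t)\,dt$. The action of a loop $x$ with capping
disc $v$ is
\[
\Aa_H(x,v)=\int_0^1H_t(x(t))\,dt-\int_Dv^*\om .
\]
Constant loops carry the constant disc unless we say otherwise. We call $H$
\emph{Floer-generic} if its contractible $1$-periodic orbits are non-degenerate.
Its Floer complex $FC_*(H)$ is taken with any field of coefficients and any
regular almost complex structure. It is graded so that the fundamental class
$[M]$ has degree $2$.

We put $\bar H_t=-H_{-t}$. This generates a path homotopic to the inverse path
$(\phi_H^t)^{-1}$ used in \cite{L}, and it exchanges the roles of the fixed
maximum $P$ and the fixed minimum $Q$.

Let $\widetilde M$ be the universal cover of $M$. For a smooth closed disc
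$U\subset\widetilde M$ and a number $c$, write $|U|$ for the area of $U$ and
\[
d_c(U)=\max\Bigl\{0,\ c-\int_0^1\min_{\partial U}H_t\,dt\Bigr\}.
\]

\begin{definition}\label{def:trap}
A capped orbit $(x,v)$ is \emph{trapped at level $c$} if there are discs
$U_-\subset\operatorname{int}U_+$ in $\widetilde M$ and a lift $\tilde v$ of $v$
such that
\begin{enumerate}
\item[(1)] $\tilde v$ has boundary in $\operatorname{int}U_+\setminus U_-$,
negative degree over $U_-$, and degree zero outside $U_+$;
\item[(2)] $|U_+|+d_c(U_+)+d_c(U_-)<2|U_-|$;
\item[(3)] if $M$ is a sphere, $2|U_+|+d_c(U_+)<\area(M)$.
\end{enumerate}
\end{definition}

This property is stable under $C^0$-small changes of $H$ and of the loop. It
persists when $c$ decreases.

\begin{definition}
A fixed maximum $P$ of a Floer-generic Hamiltonian $H$ is \emph{essential modulo
trapped orbits} if every cycle representing $[M]$ contains a generator that
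either has action at least $\Aa_H(P)$ or is trapped at level $\Aa_H(P)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $H$ be a Floer-generic quasi-autonomous Hamiltonian on a closed surface $M$.
Assume that $P$ is essential modulo trapped orbits for $H$, and that $Q$ is
essential modulo trapped orbits for $\bar H$. Then $\phi_H^{t\in[0,1]}$ minimises
Hofer's length in its homotopy class with fixed endpoints. It minimises among all
paths with these endpoints if $M$ has positive genus, or if $M$ is a sphere and
$\Ll(H)\le\frac12\area(M)$.
\end{theorem}

Without the alternative ``or is trapped'', the hypothesis is the spectral
condition of \cite{Oh}. That condition holds whenever $P$ is essential for $[M]$.
In positive genus it also holds when $P$ is essential for some other class, as
\cite{L} allows, because $[M]$ has the largest spectral invariant \cite{Sc}. On
the sphere the class in \cite{L} must be understood to be $[M]$: a rotation
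through a large irrational angle has zero Floer differential, but it is not
minimal. So Theorem~\ref{thm:main} contains the two-dimensional case of both
results.

The theorem has a purely dynamical version that needs no genericity. In positive
genus, say that a contractible loop avoiding $P$ \emph{turns clockwise around
$P$} if its capping disc has negative degree over $P$.

\begin{cor}\label{cor:dyn}
Let $H$ be any quasi-autonomous Hamiltonian on a closed surface of positive
genus. Assume that every contractible $1$-periodic orbit that turns clockwise
around $P$ and has action less than $\Aa_H(P)$ is trapped at level $\Aa_H(P)$.
Assume the same for $\bar H$ and $Q$. Then $\phi_H^{t\in[0,1]}$ minimises Hofer's
length among all paths with the same endpoints.
\end{cor}

We first build a filling out of a competing path, and then deduce both
statements.

\subsection{The filling defined by a competing path}

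Write $K\sim H$ if $K$ and $H$ generate paths that are homotopic with fixed
endpoints and have the same integral over $[0,1]\times M$.

\begin{prop}\label{prop:key}
Let $H$ be Floer-generic, $K\sim H$ and $c>\int_0^1\max K_t\,dt$. Then $[M]$ is
represented in $FC_*(H)$ by a cycle all of whose generators have action less than
$c$ and are not trapped at level $c$.
\end{prop}

\begin{proof}
Reparametrise $K$ so that it is periodic in time. After adding a function of $t$
with mean zero, we have $G^0:=c-\eps-K>0$ for some $\eps>0$. The loop
$\ell_t=\phi_K^t(\phi_H^t)^{-1}$ is contractible. Write points of $\C$ as
$p=e^{2\pi(s+it)}$, and extend the loop to a smooth family $\ell_p\in\Ham(M)$,
$p\in\C$, equal to $\ell_t$ for $s\ge0$.

For corresponding almost complex structures, this family induces an isomorphism
$FC_*(K)\to FC_*(H)$ that preserves $[M]$; see \cite{Se}. The class $[M]$ is
represented in $FC_*(K)$ by the cycle of \cite{PSS}. That cycle counts maps
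$v\colon\C\to M$ that converge to periodic orbits and solve
\[
\partial_sv+J_{s,t}\bigl(\partial_tv-\beta(s)X_K\bigr)=0 ,
\]
where $\beta$ increases from $0$ for $s\le0$ to $1$ for $s\ge1$. We claim that
its image in $FC_*(H)$ is the required cycle. Each generator of the image is the
capped asymptotic orbit of a map $w(p)=\ell_p^{-1}(v(p))$, with $v$ such a
solution.

Let $D=\{s\le s_0\}$ with $s_0$ large, and put $\kappa(s)=\eps e^{4\pi(s-s_0)}$.
The form
\[
\Om_K=\om+d\bigl((\beta G^0+\kappa)\,dt\bigr)
\]
has square $2(\beta'G^0+\kappa')\,\om\wedge ds\wedge dt$. It is therefore a
filling of $c-K$, with collar coordinate $r=\kappa-\eps$. It pulls back under the
section $v$ to $(|\partial_sv|^2+\beta'G^0+\kappa')\,ds\wedge dt$, so $v$ is
symplectic, of area at least $\eps$.

Let $\Om$ be the pull-back of $\Om_K$ by $(z,p)\mapsto(\ell_p(z),p)$. Near the
boundary it equals $\om+d((r+c-H_t)dt)$. It satisfies \eqref{eq:vol} because $K$
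and $H$ have the same integral. So $\Om$ is a filling of $c-H$, and $w|_D$ is a
symplectic section of area at least $\eps$. Letting $s_0\to\infty$ in
\eqref{eq:area} shows that our generator has action at most $c-\eps$.

Suppose that the generator is trapped at level $c$ by discs $U_\pm$. For large
$s_0$, a lift of $w|_D$ satisfies condition (1) of Definition~\ref{def:trap}. If
$M$ is a sphere, Moser's theorem gives coordinates $(I,\theta)$ in which
$U_-=\{I\le a\}$ and $U_+=\{I\le b\}$. Theorem~\ref{thm:ineq}, with $y_\pm$
slightly larger than $d_c(U_\pm)$, then contradicts condition (2).

If $M$ has positive genus, let $\Delta\subset\widetilde M$ be a closed disc whose
interior contains $U_+$ and the image of the lift of $w|_D$. Lift $G^0$ and the
family $\ell_p$ to $\widetilde M$. Replace the lifted family by a smooth family of
compactly supported Hamiltonian diffeomorphisms that agrees with it on $\Delta$
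and is still independent of $s$ for $s\ge0$. To do so, write the family as the
pull-back of a family over a closed disc by a map that collapses the end onto the
boundary, and cut off the generating Hamiltonians along the segments issuing from
a point where the family is the identity. Replace $G^0$ by a positive function
that is unchanged on $\bigcup_p\tilde\ell_p(\Delta)$ and constant outside a
compact set.

The new data are trivial outside a larger disc. Embed that disc in $S^2(R)$, with
$R$ as large as we wish. The construction above now gives a filling with fibre
$S^2(R)$ that agrees with the lift of $\Om$ on $\Delta\times D$. By
\eqref{eq:area}, applied to constant sections, it fills a function equal to $c-H$
on $\Delta$. Theorem~\ref{thm:ineq} gives the same contradiction.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\sim H$. If $\int\max K_t\,dt<\Aa_H(P)$, then Proposition~\ref{prop:key}
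with $c=\Aa_H(P)$ contradicts the hypothesis on $P$. The same argument for
$\bar K\sim\bar H$ gives $\int\min K_t\,dt\le\Aa_H(Q)$. Hence $\Ll(K)\ge\Ll(H)$.

In positive genus $\Ham(M)$ is simply connected. On the sphere every
non-contractible loop has length at least $\area(M)$. Both facts are in
\cite[Chapters~7 and~9]{P}, and they give the last assertion.
\end{proof}

The corollary needs one more lemma. Results of this kind, relating linking to
the fundamental class, are due to Humili\`ere--Le Roux--Seyfaddini \cite{HRS} and
Connery-Grigg \cite{CG}. We include the short argument.

\begin{lemma}\label{le:link}
Let $M$ have positive genus, let $H$ be Floer-generic, and let $P$ be a constant
orbit. If all generators of a cycle representing $[M]$ have action less than
$\Aa_H(P)$, then one of them turns clockwise around $P$.
\end{lemma}

\begin{proof}
The inverse of the map of \cite{PSS} sends the cycle to $[M]$. So for generic
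$P'\in M$ there is a solution of $\partial_su+J(\partial_tu-\beta(-s)X_H)=0$ that
tends to a generator $x$ of the cycle as $s\to-\infty$, and to $P'$ as
$s\to+\infty$. Let $P'\to P$. There are no holomorphic spheres, so a subsequence
with fixed $x$ converges to a chain of Floer cylinders followed by a plane whose
value at $s=+\infty$ is $P$.

All orbits in this chain have action less than $\Aa_H(P)$, so they avoid $P$. The
constant map $P$ solves the same equations as the pieces of the chain. By
positivity of intersections of graphs, each piece has non-negative degree over
$P$, and the plane has positive degree. Together with a capping disc of $x$, the
pieces form a sphere, which has degree zero. So the capping disc has negative
degree over $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
As above, it suffices to exclude $\int\max K_t\,dt<c<\Aa_H(P)$ for $K\sim H$.
Choose Floer-generic Hamiltonians $H^i\to H$ in $C^2$ for which $P$ is still a
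constant orbit. The Hamiltonians
$K^i=K+(H^i-H)\circ\phi_H^t(\phi_K^t)^{-1}$ satisfy $K^i\sim H^i$ and tend
uniformly to $K$.

For large $i$, Proposition~\ref{prop:key} and Lemma~\ref{le:link} give an orbit
$x_i$ of $H^i$ that has action less than $c$, turns clockwise around $P$, and is
not trapped at level $c$. A subsequence converges to a contractible orbit $x$ of
$H$ with action at most $c$. Thus $x\ne P$, and $x$ turns clockwise around $P$. By
hypothesis $x$ is trapped at level $\Aa_H(P)$, and hence at level $c$. Then $x_i$
is trapped at level $c$ for large $i$, a contradiction.
\end{proof}

\section{Minimal paths with an inessential maximum}\label{se:ex}

Let $c_+(H)$ be the spectral invariant of $[M]$. For Floer-generic $H$, it is the
least action level at which $[M]$ can be represented. We use the following
properties \cite{Sc,Oh,U}.
\begin{enumerate}
\item[(a)] $c_+$ is monotone and $C^0$-continuous, and $c_+(H+e)=c_+(H)+e$ for a
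constant $e$.
\item[(b)] $c_+(H)$ belongs to the action spectrum of $H$, which has measure
zero.
\item[(c)] $c_+(H)=\max H$ if $H$ is autonomous and has no non-constant
contractible orbit of period at most $1$.
\item[(d)] $c_+(H)$ is at most the displacement energy of the support of $H$.
\end{enumerate}
A disc of area $a$ that lies in a disc of area greater than $2a$ has displacement
energy at most $a$. We also recall that the non-constant $1$-periodic orbits of a
function $h(I)$ on a disc lie on the circles where $h'$ is a non-zero integer.
With the capping inside the disc, such an orbit has action $h-Ih'$ and degree $h'$
over the centre.

\begin{lemma}\label{le:max}
Let $T,B\ge0$ be functions on $M$, where $T$ is supported in a closed disc on
which $B$ vanishes. Assume that for each $\sigma\in[0,1]$ the spectrum of
$\sigma B$ misses the interval $(m,\max(T+B)]$. Then
$c_+(T+B)\le\max\{c_+(T),m\}$.
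\end{lemma}

\begin{proof}
The spectrum of $T+\sigma B$ is contained in the union of the spectra of $T$ and
$\sigma B$. Wherever the continuous function $\sigma\mapsto c_+(T+\sigma B)$
exceeds $m$, it therefore takes values in the spectrum of $T$. So it is locally
constant there, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:strict}
For every closed surface and every $\eps>0$ there is a Floer-generic
quasi-autonomous Hamiltonian $H$ such that:
\begin{enumerate}
\item[(1)] $P$ and $Q$ are the only global extrema of each $H_t$, and the
linearised flows there are rotations through non-zero angles of absolute value
less than $2\pi$;
\item[(2)] $H$ satisfies the hypotheses of Theorem~\ref{thm:main}, and its path
is minimal among all paths with the same endpoints;
\item[(3)] $P$ is not essential, and $c_+(H)+c_+(\bar H)<(\frac12+\eps)\Ll(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
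Fix a small $\delta>0$ and choose smooth functions of $I\ge0$ as follows.
\begin{itemize}
\item $T(0)=2-5\delta$, $-\delta\le T'<0$ on $[0,1]$, $T'<0$ on $[1,1+\delta)$,
and $T=0$ on $[1+\delta,\infty)$.
\item $B$ vanishes on $[0,1+\delta]$ and on $[3,\infty)$. It increases to
$B(1+2\delta)=1-\delta$, and $-1<B'\le0$ afterwards.
\item $V(0)=-\delta$, $V'(0)>0$, $0\le V'\le\frac12$, and $V=0$ on $[1,\infty)$.
\end{itemize}
Multiplying $\om$ and $H$ by the same constant does not affect the statement, so
we may take $\area(M)$ as large as we wish. Place $T$ and $B$ on a disc of area $4$
centred at $P$, and $V$ on a disjoint disc of area $4$ centred at $Q$. Put
$H^0=T+B+V$. On the sphere, take the area so large that orbits of $H^0$ and of
$\sigma B$ with any but the obvious capping have action outside $[-3,3]$.

Let $H$ be a Floer-generic perturbation of $H^0$ that is sufficiently $C^2$-small
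and trivial near $P$ and $Q$. Then (1) holds and $\Ll(H)=2-4\delta$.

\emph{The maximum.} Apart from $P$, an orbit of $H^0$ with action in
$(1-\delta,3]$ lies in $\{1<I<1+\delta\}$ and has negative slope. For
$U_-=\{I\le1\}$, $U_+=\{I\le1+2\delta\}$ and $c=2-5\delta$, we have
\[
|U_+|+d_c(U_+)+d_c(U_-)\le(1+2\delta)+(1-4\delta)+\delta<2 .
\]
So all these orbits are trapped. By compactness, every generator of $FC_*(H)$ with
action in $[1-\frac34\delta,\Aa_H(P))$ is trapped as well.

Choose a function $T_0(I)\le T$, supported in $\{I\le1\}$, with slope in $(-1,0]$
and maximum $1-\frac12\delta$. By (a) and (c),
$c_+(H^0)\ge c_+(T_0+V)=1-\frac12\delta$. Hence every cycle representing $[M]$ in
$FC_*(H)$ has a generator of action at least $1-\frac34\delta$. So $P$ is
essential modulo trapped orbits.

\emph{The minimum.} On the disc centred at $Q$, let $V_1(I)$ equal
$-\delta+\frac34I$ on $[0,3]$, have slope in $[0,\frac34]$, and be constant near
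$I=4$. Extend it by that constant, which exceeds $2$. Then $H\le V_1$, so (a) and
(c) give $c_+(\bar H)=\delta=\Aa_{\bar H}(Q)$. Thus Theorem~\ref{thm:main} applies,
and (2) follows.

\emph{Inessentiality.} By (d) and Lemma~\ref{le:max} with $m=1-\delta$, we have
$c_+(H^0)\le c_+(T+B)\le1+\delta$. Hence $c_+(H)\le1+2\delta<\Aa_H(P)$. The
generator $P$ has degree $2$, and $[M]$ spans the homology in that degree. So $P$
is essential for no class. Finally $c_+(H)+c_+(\bar H)\le1+3\delta$, which gives
(3) for small $\delta$.
\end{proof}

Our second family locates the threshold exactly. Let $M$ have positive genus and
let $0<a<a'<b'<b$. Take a disc of area greater than $2b$, with coordinate $I$, and
a disjoint non-contractible annulus. Choose the following functions with values
in $[0,1]$.
\begin{itemize}
\item $f(I)$ equals $1$ on $[0,a]$, decreases on $[a,a']$, and vanishes
afterwards.
\item $\chi(I)$ vanishes outside $(a,b)$, increases on $[a,a']$, equals $1$ on
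$[a',b']$, and decreases on $[b',b]$.
\item $\nu$ is supported in the annulus, is constant on its parallel circles, and
has maximum $1$.
\end{itemize}
For $0<\eps\le1$ and $N>0$, put
\[
H=\eps f-N\chi-2N\nu .
\]

\begin{theorem}\label{thm:sharp}
{\rm(1)} If $b+\eps<2a$, the path generated by $H$ is minimal for every $N$,
although $c_+(H)\le0<\max H$ as soon as $N\ge b$.

{\rm(2)} If $b'>2a'$ and $N$ is large enough, the path is not minimal for any
$\eps\in(0,1]$.
\end{theorem}

\begin{proof}
Let $T$ be equal to $H+N$ on $\{I\le a'\}$ and to zero elsewhere.

(1) Take for $P$ the centre of the disc and for $Q$ a point where $\nu=1$. All
non-constant contractible orbits lie in $\{a<I<b\}$, and none turns around $Q$.
Those that turn clockwise around $P$ are trapped by $\{I\le a\}$ and
$\{I\le b\}$, whose depths are $0$ and $\eps$. So Corollary~\ref{cor:dyn} applies.

Let $B$ vanish on $\{I\le a'\}$ and equal $N(1-\chi)$ elsewhere. Then
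$H+N\le T+B$, and all orbits of $\sigma B$ have action at most $N$. Since
$c_+(T)\le a'$, Lemma~\ref{le:max} gives $c_+(H)+N\le\max\{a',N\}$. This equals $N$
when $N\ge b$.

(2) Since $b'>2a'$, there is a Hamiltonian isotopy $\psi_t$, supported in
$\{I<b'\}$, such that $\psi=\psi_1$ displaces $\{I\le a'\}$. Let $e$ bound the
absolute value of its Hamiltonian. Put $\alpha_t=\phi_{T/2}^t$ and
$\alpha=\alpha_1$. The path
\[
\alpha_t\,(\psi\alpha_t\psi^{-1})\,\psi_t\,(\alpha^{-1}\psi_t^{-1}\alpha)
\]
ends at $\alpha^2=\phi_T^1$, and its first two factors have disjoint supports. It
is therefore generated by a Hamiltonian $\widehat T$, supported in $\{I<b'\}$, with
\[
-2e\le\widehat T\le\tfrac12(N+\eps)+2e .
\]
The function $H-T$ equals $-N$ on $\{I\le b'\}$, so $H-T+\widehat T$ has the same
time-one map as $H$. For $N\ge4e+1$ it takes values in $[-2N,0]$, whereas
$\Ll(H)=2N+\eps$.
\end{proof}

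Apply (1) to the multiples of $H$, with $N=1$ and $b<2a$. (The bound $\eps\le1$
was not used in that part.) The spectral criterion fails from time $b$ on, while
the flow stays minimal until time $(2a-b)/\eps$. The ratio of these two times is
unbounded as $\eps\to0$.

In (2), the ratio $(b+\eps)/a$ can be arbitrarily close to $2$. So
Corollary~\ref{cor:dyn}, and with it Proposition~\ref{prop:key}, becomes false if
the constant $2$ in Definition~\ref{def:trap}(2) is replaced by any larger number.

\medskip
\noindent\textbf{Remark.} We do not claim that essentiality modulo trapped orbits
is necessary for minimality, nor that the two depths enter
Definition~\ref{def:trap}(2) in the best possible way. The proof depends on
positivity of intersections in the total space, and it gives no improvement when
$\dim M>2$.

\end{document}
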